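\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\del}{\partial}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[A short proof of the Ambrosetti-Malchiodi-Ni Conjecture]{A short proof of the Ambrosetti-Malchiodi-Ni Conjecture for general submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}{\bf Abstract}\end{center}
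Mahmoudi, Subiabre S\'anchez and Yao proved that, along a sequence $\e\to0$, the equation
$$-\e^2\D_{\bar g}u+V(z)u=u^p$$
on a closed $n$-manifold or on $\R^n$ has positive solutions concentrating on any given closed $k$-dimensional submanifold $K$ that is a non-degenerate critical point of $\int_KV^{\frac{p+1}{p-1}-\frac{n-k}{2}}dvol$, provided $p$ is subcritical in dimension $n-k$. We give a short proof of this theorem. A conformal change of metric and a volume-normalized system of tubular coordinates turn the equation into the ground state equation plus a symmetric linear term of order $\e^2$. A compactness argument then shows that all very small eigenvalues of the linearization increase with $\e$. No curvature terms are computed and no Lyapunov-Schmidt reduction is used. The solutions are obtained for a set of $\e$ of density one at zero.

\tableofcontents

\section{Introduction and main result}

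This paper is about positive solutions of
\begin{equation}\label{eq:pe}
-\e^2\D_{\bar g}u+V(z)u=u^p\quad\hbox{on }M.
\end{equation}
Here $(M,\bar g)$ is either a closed connected Riemannian manifold of dimension $n$ or the Euclidean space $\R^n$, $\e>0$ is small, $p>1$, and $V$ is a smooth function with
\begin{equation}\label{eq:V}
0<V_1\le V\le V_2\quad\hbox{on }M
\end{equation}
for two constants $V_1,V_2$.

Solutions of \eqref{eq:pe} are standing waves of the nonlinear Schr\"odinger equation. Floer-Weinstein \cite{FW} and Oh \cite{Oh} found solutions that concentrate at a non-degenerate critical point of $V$ as $\e\to0$. A solution may also concentrate along a submanifold $K$ of dimension $k\ge1$. Its profile in the $N=n-k$ normal directions is then a rescaling of the positive radial solution $w\in H^1(\R^N)$ of
\begin{equation}\label{eq:limit}
-\D w+w=w^p\quad\hbox{in }\R^N,
\end{equation}
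and its energy is to leading order a constant multiple of $\e^N\mathcal E(K)$, where
\begin{equation}\label{eq:E}
\mathcal E(K)=\int_KV^\sigma\,dvol_{\bar g},\qquad \sigma=\frac{p+1}{p-1}-\frac N2 .
\end{equation}

Ambrosetti-Malchiodi-Ni \cite{AMN} constructed solutions concentrating on spheres for radial $V$. They conjectured that every non-degenerate critical point of $\mathcal E$ is a concentration set, at least along a sequence $\e_j\to0$. This was proved by del Pino-Kowalczyk-Wei \cite{DKW} for curves in the plane, by Mahmoudi-Malchiodi-Montenegro \cite{MMM} for curves in any dimension, by Wang-Wei-Yang \cite{WWY} for hypersurfaces of $\R^n$, and by Mahmoudi-Subiabre S\'anchez-Yao \cite{MSY} in general. The proof in \cite{MSY} expands the Laplacian to second order in Fermi coordinates and recovers the Jacobi operator of $\mathcal E$ by computing the projections of the resulting terms. Gluing and an infinite dimensional Lyapunov-Schmidt reduction then lead to a coupled system of four equations.

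We use a different general scheme, due to Malchiodi-Montenegro \cite{MaMo1,MaMo2}. One builds approximate solutions of high order, shows that the small eigenvalues of the linearization move with $\e$, selects $\e$ by Weyl's law, and applies the contraction principle. The closest earlier works are Mahmoudi-Malchiodi \cite{MM}, who carried this out for a Neumann problem in any codimension and suggested that it should apply to \eqref{eq:pe}, and Pacard-Pacella-Sciunzi \cite{PPS}, who gave a simple version for a Dirichlet problem in tubes; see also \cite{MMP}. In \cite{PPS} the linearization in the normal variables is invertible. In our problem, as in \cite{MM}, it has a kernel, which produces eigenvalues of size $\e^2$, while the geometry perturbs the operator at order $\e$. In \cite{MM} this is overcome by constructing accurate approximate eigenfunctions and splitting the function space accordingly.

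Two observations make that analysis unnecessary.

\smallskip
(1) \emph{The terms of order $\e$ can be removed.} After a change of unknown and of coordinates, \eqref{eq:pe} near $K$ is exactly
\[
-\D_\xi v+v-v^p+\e^2A_\e v=0,
\]
where $\xi$ is the stretched normal variable and $A_\e$ is linear, symmetric for a fixed measure, and smooth in $\e$ up to $\e=0$. The Jacobi operator is read off from a single identity, \eqref{eq:key} below.

\smallskip
(2) \emph{Compactness replaces the description of the eigenfunctions.} In this normal form, a very small eigenvalue increases with $\e$ as soon as the tangential gradient of its normalized eigenfunction is large. If that gradient stayed bounded, the eigenfunctions would converge to a non-trivial Jacobi field of $K$.

\smallskip
The tools behind these observations are classical. The metric $V\bar g$ used in (1) is the Jacobi-Agmon metric \cite{Ag}, the normalization of the volume is an explicit fiberwise case of Moser's theorem \cite{Mo}, and the view of $K$ as a weighted minimal submanifold is already in \cite{MSY}. To our knowledge, the normal form (1) and the argument (2) have not been used for this problem before.

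We write $d_K(z)$ for the $\bar g$-distance from $z$ to $K$.

\begin{theorem}\label{th:main}
Let $M$ and $V$ be as above, $1\le k\le n-1$ and $N=n-k$. Let $p>1$, with $p<\frac{N+2}{N-2}$ if $N\ge3$. Let $K\subset M$ be a smooth closed embedded $k$-dimensional submanifold, stationary and non-degenerate for $\mathcal E$. Then there are constants $C,c_0>0$ and a set $\mathcal G\subset(0,1)$ with
\[
\big|(0,t)\setminus\mathcal G\big|\le Ct^2\qquad(0<t<1)
\]
such that for every $\e\in\mathcal G$ problem \eqref{eq:pe} has a smooth positive solution $u_\e$ satisfying, on all of $M$,
\begin{equation}\label{eq:concl}
u_\e\le Ce^{-c_0d_K/\e},\qquad
\Big|u_\e-V^{\frac1{p-1}}\,w\big(\sqrt V\,d_K/\e\big)\Big|\le C\e .
\end{equation}
\end{theorem}

\begin{remark}
The set $\mathcal G$ contains a sequence tending to $0$, so Theorem~\ref{th:main} contains Theorem 1.1 of \cite{MSY}. No bounds on the derivatives of $V$ at infinity are assumed, and the normal bundle of $K$ need not be trivial.
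\end{remark}

\begin{remark}
Apart from standard linear elliptic theory \cite{GT} and Weyl's law, the only result we quote is Proposition~\ref{prop:w}, on the ground state $w$. We do not use the Morse index of $w$ or the negative mode of its linearization.
\end{remark}

Section 2 derives the normal form, and Section 3 constructs the approximate solutions. In Section 4 we invert the linearized operator and prove Theorem~\ref{th:main}.

\section{Geometric background}

\subsection{The weighted functional and a conformal metric}

\begin{definition}
The submanifold $K$ is \emph{stationary} if the first variation of $\mathcal E$ at $K$ vanishes. A stationary $K$ is \emph{non-degenerate} if the second variation of $\mathcal E$, as a symmetric bilinear form on normal vector fields, has trivial null space.
\end{definition}

In \cite[Section 2.1]{MSY} these two conditions are written out in terms of curvatures and derivatives of $V$. We shall not need those formulas. At a stationary $K$, the second derivative of $\mathcal E$ along a variation depends only on the normal velocity, so we may compute it in any tubular coordinates.

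Set
\[
g=V\bar g,\qquad h=V^{\frac1{p-1}},\qquad \rho=V^{\frac{p+1}{p-1}-\frac n2},\qquad
d\mu=\rho\,dvol_g=h^{p+1}dvol_{\bar g}.
\]
The metrics $g$ and $\bar g$ have the same normal spaces, and every $k$-dimensional submanifold $K'$ satisfies
\begin{equation}\label{eq:Erho}
\mathcal E(K')=\int_{K'}\rho\,dvol_g .
\end{equation}
Let $-\D_\mu$ be the operator in $L^2(d\mu)$ with quadratic form $\int|df|_g^2\,d\mu=\int h^2|df|^2_{\bar g}\,dvol_{\bar g}$. Thus $\D_\mu f=h^{-p-1}\operatorname{div}_{\bar g}(h^2\nabla f)$. Put
\[
S_\e(u)=-\e^2\D_{\bar g}u+Vu-u_+^p,\qquad q=h^{-p}\D_{\bar g}h .
\]
Then
\begin{equation}\label{eq:conf}
h^{-p}S_\e(hv)=-\e^2(\D_\mu+q)v+v-v_+^p .
\end{equation}

\subsection{Volume-normalized Fermi coordinates}

We give the normal bundle $NK$ the fiber metric and the normal connection $\nabla$ induced by $g$, and write its points as $(y,x)$ with $x\in N_yK$. Let $dx$ be Lebesgue measure on the fibers and let $dy=\rho\,dvol_g$ on $K$. The scalar product of two sections in $L^2(dy)$ is denoted by $(\Phi,\Psi)$.

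Choose local orthonormal frames $(e_a)_{a\le k}$ of $TK$ and $(e_i)_{i\le N}$ of $NK$. Let $\del_i$ be the derivative along the fiber in the direction $e_i$, and let $D_a$ be the horizontal lift of $e_a$. Repeated indices are summed. The quantities $|\del f|^2=\del_if\del_if$ and $|Df|^2=D_afD_af$ do not depend on the frames, and $Df=0$ if $f$ is a function of $|x|$ alone.

\begin{lemma}\label{lem:coord}
Let $K$ be stationary. For some $\delta>0$, a neighborhood of $K$ in $M$ can be identified with $\{|x|\le\delta\}\subset NK$ in such a way that $|x|=\operatorname{dist}_g(\cdot,K)\,(1+O(|x|^2))$, $d\mu=dy\,dx$, and
\begin{equation}\label{eq:metric}
\begin{gathered}
|df|_g^2=|\del f|^2+|Df|^2+\alpha^{ij}\del_if\del_jf+2\alpha^{aj}D_af\del_jf+\alpha^{ab}D_afD_bf,\\
\alpha^{ij},\ \alpha^{aj}=O(|x|^2),\qquad \alpha^{ab}=O(|x|),
\end{gathered}
\end{equation}
with smooth coefficients. If $\alpha_2^{ij}(y,x)$ is the quadratic term in the Taylor expansion of $\alpha^{ij}$ at $x=0$, the second variation of $\mathcal E$ at $K$ is
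\begin{equation}\label{eq:J}
(\J\Phi,\Phi):=\int_K\Big\{|\nabla\Phi|^2+\alpha_2^{ii}(y,\Phi)\Big\}\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Start with the Fermi coordinates $F(y,x)=\exp^g_y(x)$. The vectors $F_*D_a$ and $F_*\del_i$ are the values at time $1$ of Jacobi fields along $t\mapsto F(y,tx)$. Their initial values and derivatives are $(e_a,-\mathsf S_xe_a)$ and $(0,e_i)$, where $\mathsf S_x$ is the shape operator. The curvature term in the Jacobi equation is $O(|x|^2)$, so in a parallel frame
\[
F_*D_a=e_a-\mathsf S_xe_a+O(|x|^2),\qquad F_*\del_i=e_i+O(|x|^2).
\]
Since $\mathsf S_xe_a$ is tangent to $K$, inverting the Gram matrix gives \eqref{eq:metric}. Moreover $d\mu=m(y,x)\,dy\,dx$ with $m(y,0)=1$.

The graph $K_{t\Phi}$ of a small section $t\Phi$ is locally the zero set of the functions $f^i=x^i-t\Phi^i(y)$. On it, $\del_jf^i=\delta_{ij}$ and $D_af^i=-t(\nabla_a\Phi)^i$. By \eqref{eq:Erho}, the coarea formula and \eqref{eq:metric},
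\begin{equation}\label{eq:area}
\begin{aligned}
\mathcal E(K_{t\Phi})&=\int_Km(y,t\Phi)\,\sqrt{\det\la df^i,df^j\ra_g}\;dy\\
&=\int_Km(y,t\Phi)\Big\{1+\frac{t^2}2\big(|\nabla\Phi|^2+\alpha_2^{ii}(y,\Phi)\big)+O(t^3)\Big\}\,dy .
\end{aligned}
\end{equation}
Stationarity therefore means that $m=1+O(|x|^2)$.

Now replace $x$ by $\kappa(y,x)\,x$, where
\[
\kappa(y,x)^N=N\int_0^1m(y,tx)\,t^{N-1}dt .
\]
The Jacobian of this map on a fiber is $\kappa^N+\frac1Nx\cdot\del(\kappa^N)=m$, so the new density is $1$. Since $\kappa=1+O(|x|^2)$, the frame $(D_a,\del_i)$ changes by $O(|x|^2)$, and \eqref{eq:metric} persists with new coefficients. Formula \eqref{eq:area} now holds with $m=1$ and gives \eqref{eq:J}.
\end{proof}

We take $\delta$ so small that $|df|_g^2$ lies between $\frac12$ and $2$ times $|\del f|^2+|Df|^2$. The \emph{Jacobi operator} $\J$ defined by \eqref{eq:J} is self-adjoint and elliptic on the closed manifold $K$. By non-degeneracy, it is a bijection of the space of smooth sections of $NK$.

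\subsection{The equation in stretched coordinates}\label{ss:stretch}

Given a smooth section $\Phi$, define $\xi\in N_yK$ by
\begin{equation}\label{eq:xi}
x=\e\big(\xi+\Phi(y)\big).
\end{equation}
From now on $\del$ and $D$ refer to the variables $(y,\xi)$, and $\la\cdot,\cdot\ra$ and $\|\cdot\|$ are the scalar product and norm of $L^2(dy\,d\xi)$. Under \eqref{eq:xi}, the measure $d\mu$ becomes $\e^Ndy\,d\xi$, the fiber derivative becomes $\e^{-1}\del$, and the horizontal derivative becomes
\[
D^\Phi_a=D_a-(\nabla_a\Phi)\cdot\del .
\]
Hence \eqref{eq:conf} takes the form
\begin{equation}\label{eq:normal}
h^{-p}S_\e(hv)=-\D_\xi v+v-v_+^p+\e^2A_{\e,\Phi}v,
\end{equation}
where $A_{\e,\Phi}$ is the symmetric second order operator given by
\begin{multline*}
\la A_{\e,\Phi}v,v\ra=\int\Big\{|D^\Phi v|^2+\e^{-2}\alpha^{ij}\del_iv\del_jv+2\e^{-1}\alpha^{aj}D_a^\Phi v\,\del_jv\\
+\alpha^{ab}D^\Phi_av\,D^\Phi_bv-qv^2\Big\}\,dy\,d\xi .
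\end{multline*}
Here $\alpha$ and $q$ are evaluated at $(y,\e(\xi+\Phi))$.

By \eqref{eq:metric}, $\alpha^{ij}$ and $\alpha^{aj}$ can be written as quadratic forms in $x$ with smooth coefficients. This gives the following property.
\begin{itemize}
\item[(P)] If $\Phi$ depends polynomially on $\e$, the coefficients of $A_{\e,\Phi}$ are smooth up to $\e=0$. Each of their derivatives in $(\e,y,\xi)$ is bounded by a constant times a power of $1+|\xi|$, uniformly in the region $0\le\e\le1$, $|x|\le\delta$.
\end{itemize}
At $\e=0$ the operator is defined on all of $NK$, and
\begin{equation}\label{eq:A0}
\la A_{0,\Phi}v,v\ra=\int\Big\{|D^\Phi v|^2+\alpha_2^{ij}(y,\xi+\Phi)\,\del_iv\del_jv-q(y,0)v^2\Big\}\,dy\,d\xi .
\end{equation}
We write $A=A_{0,0}$. With $T_\Phi v(y,\xi)=v(y,\xi-\Phi(y))$, we have $A_{0,\Phi}=T_\Phi^{-1}AT_\Phi$.

\section{Construction of approximate solutions}

\subsection{The limit equation}

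The following facts are classical; see \cite{BL,GNN,Kw} and \cite[Appendix C]{NT}. For $N=1$ they follow from the explicit formula for $w$.

\begin{proposition}\label{prop:w}
For $p$ as in Theorem~\ref{th:main}, equation \eqref{eq:limit} has a unique positive radial solution $w\in H^1(\R^N)$. It is smooth, and as $r\to\infty$ the function $r^{\frac{N-1}2}e^rw(r)$ has a finite positive limit and $w'(r)/w(r)\to-1$. The kernel in $H^1(\R^N)$ of
\[
L_0=-\D_\xi+1-pw^{p-1}
\]
is spanned by $\del_1w,\dots,\del_Nw$.
\end{proposition}

Differentiating the radial equation shows that every derivative of $w$ is $O(w)$. We regard $w=w(|\xi|)$ as a function on $NK$ and let $L_0$ act on each fiber. Put $c_1=\int_{\R^N}(\del_1w)^2$. For a section $\Psi$ and a function $f$ on $NK$, define the function $Y_\Psi$ and the section $\Pi f$ by
\[
Y_\Psi=\Psi\cdot\del w,\qquad \Pi f=\frac1{c_1}\int_{N_yK}f\,\del w\;d\xi .
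\]
Then $\la f,Y_\Psi\ra=c_1(\Pi f,\Psi)$.

Let $\cS$ be the space of smooth functions on $NK$ which, in local trivializations and together with all their derivatives, are $O(e^{-r|\xi|})$ for every $r<1$. If $f\in\cS$, then $f/w$ and its derivatives are $O(e^{\eta|\xi|})$ for every $\eta>0$. Consequently
\begin{equation}\label{eq:prod}
w^p\,\frac{f_1}w\cdots\frac{f_j}w\in\cS\qquad\hbox{for all }f_1,\dots,f_j\in\cS .
\end{equation}

\begin{lemma}\label{lem:solve}
If $f\in\cS$ and $\Pi f=0$, then $L_0v=f$ has a solution $v\in\cS$.
\end{lemma}

\begin{proof}
Since $w^{p-1}$ decays, $L_0:H^{j+2}(\R^N)\to H^j(\R^N)$ is Fredholm for each $j\ge0$, with range the orthogonal complement of its kernel. On each fiber let $v$ be the solution orthogonal to the kernel. In an orthonormal trivialization $L_0$ does not depend on $y$, so $v$ is smooth in $y$ with values in every $H^j$. In particular all derivatives of $v$ are bounded.

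Write $v=(1-\D_\xi)^{-1}(pw^{p-1}v+f)$. The convolution kernel of $(1-\D_\xi)^{-1}$ is integrable against $e^{r|\xi|}$ for $r<1$. So if all derivatives of $v$ are $O(e^{-r|\xi|})$, they are also $O(e^{-r'|\xi|})$ for every $r'<\min(1,r+p-1)$. Starting from $r=0$ and iterating, we get $v\in\cS$.
\end{proof}

\subsection{Appearance of the Jacobi operator}

\begin{lemma}\label{lem:jacobi}
{\rm(i)} For every smooth section $\Phi$ we have $\Pi(A_{0,\Phi}w)=-\J\Phi$. In particular there is $w_2\in\cS$ with $L_0w_2=-Aw$.

{\rm(ii)} The operator $B=A-p(p-1)w^{p-2}w_2$ satisfies $\Pi(BY_\Phi)=\J\Phi$.
\end{lemma}

\begin{proof}
Take $v=w$ in \eqref{eq:A0}. We have $Dw=0$ and $\int\del_iw\,\del_jw\,d\xi=c_1\delta_{ij}$, and the terms linear in $\Phi$ are odd in $\xi$. Comparing with \eqref{eq:J}, we find
\begin{equation}\label{eq:key}
\la AT_\Phi w,T_\Phi w\ra=\la Aw,w\ra+c_1(\J\Phi,\Phi).
\end{equation}
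The derivative of $T_\Phi w$ with respect to $\Phi$ in the direction $\Psi$ is $-T_\Phi Y_\Psi$. Differentiating \eqref{eq:key} once gives $-\la A_{0,\Phi}w,Y_\Psi\ra=c_1(\J\Phi,\Psi)$. This proves (i), the existence of $w_2$ following from Lemma~\ref{lem:solve}.

Next replace $\Phi$ by $t\Phi$ in \eqref{eq:key} and differentiate twice at $t=0$. With $\ddot w=\Phi^i\Phi^j\del_i\del_jw$, we get
\[
\la AY_\Phi,Y_\Phi\ra+\la Aw,\ddot w\ra=c_1(\J\Phi,\Phi).
\]
Differentiating \eqref{eq:limit} twice gives $L_0\ddot w=p(p-1)w^{p-2}Y_\Phi^2$. Therefore
\[
\la Aw,\ddot w\ra=-\la w_2,L_0\ddot w\ra=-p(p-1)\la w^{p-2}w_2Y_\Phi,Y_\Phi\ra .
\]
Thus $\la BY_\Phi,Y_\Phi\ra=c_1(\J\Phi,\Phi)$, and (ii) follows by polarization.
\end{proof}

\subsection{Local approximate solutions}

As in \cite{MM,MSY}, we expand both the profile and its center in powers of $\e$.

\begin{proposition}\label{prop:formal}
For every $\ell\ge3$ there are $w_3,\dots,w_\ell\in\cS$ and smooth sections $\Psi_1,\dots,\Psi_{\ell-2}$ with the following property. Let
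\[
v_\e=w+\sum_{j=2}^\ell\e^jw_j,\qquad \Phi_\e=\sum_{j=1}^{\ell-2}\e^j\Psi_j,\qquad A_\e=A_{\e,\Phi_\e}.
\]
Then the Taylor coefficients of order $0,\dots,\ell$ at $\e=0$ of
\[
E_\e=-\D_\xi v_\e+v_\e-v_\e^p+\e^2A_\e v_\e
\]
vanish at every point of $NK$.
\end{proposition}

\begin{proof}
The coefficients of order $0$ and $1$ vanish, and that of order $2$ is $L_0w_2+Aw=0$. For $3\le j\le\ell$ the coefficient of $\e^j$ is
\[
L_0w_j+\frac d{dt}\Big|_{t=0}A_{0,t\Psi_{j-2}}w+f_j,
\]
where $f_j$ involves only the $w_i$ with $i<j$ and the $\Psi_i$ with $i<j-2$. By (P) and \eqref{eq:prod}, the last two terms belong to $\cS$. By Lemma~\ref{lem:jacobi}(i), the image of their sum under $\Pi$ is $-\J\Psi_{j-2}+\Pi f_j$. Choose $\Psi_{j-2}=\J^{-1}\Pi f_j$, and then choose $w_j$ by Lemma~\ref{lem:solve}.
\end{proof}

\subsection{Global approximation}\label{ss:global}

We first fix a weight. Let $s$ be a smooth function on $M$, positive off $K$, equal to $|x|^2$ near $K$, and equal to $|z|^2$ outside a compact set if $M=\R^n$. Then $s$ is comparable to $d_K^2$, $|\nabla s|^2\le Cs$ and $|\D_{\bar g}s|\le C$. It follows that $\varrho=\sqrt{1+s/\e^2}$ satisfies $\e|\nabla\varrho|+\e^2|\D_{\bar g}\varrho|\le C$, uniformly in $\e$. We can therefore fix $\gamma$, independent of $\e$, with
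\[
0<\gamma\le\beta/2,\qquad \beta:=\min(1,p-1),
\]
such that $\omega=e^{-\gamma\varrho}$ satisfies
\begin{equation}\label{eq:barrier}
(-\e^2\D_{\bar g}+V)\,\omega\ge\tfrac12V_1\,\omega\quad\hbox{on }M.
\end{equation}
Let $X$ be the Banach space of continuous functions on $M$ for which the norm $\|f\|_*=\sup_M|f|/\omega$ is finite.

Next fix an integer $\ell$ with
\begin{equation}\label{eq:ell}
\gamma\ell>4\nu,\qquad \nu:=2n+3,
\end{equation}
and let $v_\e$ and $\Phi_\e$ be given by Proposition~\ref{prop:formal}. We treat one interval
\[
\tau\le\e\le2\tau
\]
at a time, with $\tau$ small. Constants never depend on $\tau$ or $\e$ unless we say so. Put
\[
R=\ell\log(1/\tau),\qquad \Omega_r=\{(y,\xi)\in NK:|\xi|<r\}.
\]
Note that $R$ is the same for all $\e$ in the interval. We identify $\Omega_{2R}$ with a subset of $M$ through \eqref{eq:xi}, with $\Phi=\Phi_\e$. On this set $\omega$ is comparable to $e^{-\gamma|\xi|}$.

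Write $v_\e=w(1+\e^2\zeta_\e)$. Then $\zeta_\e$ is a polynomial in $\e$ whose coefficients are $O(e^{\eta|\xi|})$ for every $\eta>0$. Taking $\eta=1/(2\ell)$ we see that, for small $\tau$,
\begin{equation}\label{eq:half}
|\e^2\zeta_\e|\le\tfrac12\qquad\hbox{on }\Omega_{2R},\ \hbox{for all }0\le\e\le2\tau .
\end{equation}
In this range $v_\e^p=w^p(1+\e^2\zeta_\e)^p$ is smooth in $\e$, and by (P) each $\e$-derivative of $E_\e$ is $O(e^{-|\xi|/2})$. Taylor's formula gives
\begin{equation}\label{eq:Eeps}
|E_\e|\le C\tau^{\ell+1}e^{-|\xi|/2}\quad\hbox{on }\Omega_{2R}.
\end{equation}

Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\chi_r=\chi(|\xi|/r)$. The global approximation is
\[
W=h\,\chi_R\,v_\e,
\]
extended by zero. By \eqref{eq:normal},
\[
h^{-p}S_\e(W)=\chi_RE_\e+(\chi_R-\chi_R^p)\,v_\e^p+[-\D_\xi+\e^2A_\e,\chi_R]\,v_\e .
\]
The last two terms vanish for $|\xi|<R$ and are $O(e^{-3|\xi|/4})$. Since $e^{-R/4}=\tau^{\ell/4}$ and $\gamma\le\min(\frac12,p-1)$, we obtain from \eqref{eq:half} and \eqref{eq:Eeps}
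\begin{equation}\label{eq:error}
\|S_\e(W)\|_*\le C\tau^{\ell/4},\qquad 0\le W\le C\omega,\qquad P:=pW^{p-1}\le C\omega .
\end{equation}

\section{The linearized operator and the proof of Theorem~\ref{th:main}}

\subsection{Setting-up of the eigenvalue problem}

The linearization of $S_\e$ at $W$ is
\[
\cL_\e=-\e^2\D_{\bar g}+V-P .
\]
On $\Omega_R$, formula \eqref{eq:normal} gives
\begin{equation}\label{eq:LB}
h^{-p}\cL_\e(h\psi)=(L_0+\e^2B_\e)\psi,\qquad B_\e=A_\e-p\,\e^{-2}\big(v_\e^{p-1}-w^{p-1}\big).
\end{equation}
The last term in $B_\e$ equals
\[
-p(p-1)\,w^{p-1}\zeta_\e\int_0^1(1+t\e^2\zeta_\e)^{p-2}dt .
\]
By \eqref{eq:half}, its $\e$-derivative is bounded on $\Omega_R$ for $0\le\e\le2\tau$. Since $\Phi_\e$ vanishes at $\e=0$, the value of $B_\e$ at $\e=0$ is the operator $B$ of Lemma~\ref{lem:jacobi}.

Let $\|\psi\|_{H^1}^2=\|\psi\|^2+\|\del\psi\|^2+\|D\psi\|^2$, and let a dot denote $d/d\e$. By (P), for $\psi,\varphi\in H^1_0(\Omega_R)$,
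\begin{equation}\label{eq:Bclose}
\big|\la(B_\e-B)\psi,\varphi\ra\big|+\e\big|\la\dot B_\e\psi,\varphi\ra\big|\le C\tau R^C\,\|\psi\|_{H^1}\|\varphi\|_{H^1}.
\end{equation}
Here $\tau R^C\to0$ as $\tau\to0$, because $R$ is logarithmic in $\tau$.

The bilinear form of $L_0+\e^2B_\e$ on $H_0^1(\Omega_R)$ is
\begin{equation}\label{eq:Q}
Q_\e(\psi,\varphi)=\int_{\Omega_R}\Big\{\e^2\la d\psi,d\varphi\ra_g+\big(1-\e^2q-pv_\e^{p-1}\big)\psi\varphi\Big\}\,dy\,d\xi .
\end{equation}
Let $\lambda_1(\e)\le\lambda_2(\e)\le\cdots$ be its eigenvalues in $L^2(\Omega_R,dy\,d\xi)$. Neither the domain nor the measure depends on $\e\in[\tau,2\tau]$.

\subsection{Analysis of the linear operator}

\subsubsection{Small eigenvalues increase}

The next lemma is the main step of the proof.

\begin{lemma}\label{lem:main}
Let $\tau$ be small and $\e\in[\tau,2\tau]$. If $\psi$ is an eigenfunction of $Q_\e$ with $\|\psi\|=1$ and eigenvalue $|\lambda|\le\tau^3$, then $\dot Q_\e(\psi,\psi)\ge\tau$.
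\end{lemma}

\begin{proof}
{\bf Step 1: a lower bound in terms of $D\psi$.} As in \cite{Ag}, we test the eigenvalue equation with $\theta^2\psi$, where $\theta=\sqrt{1+|\xi|^2}$. By \eqref{eq:Q},
\[
\int\e^2|d(\theta\psi)|_g^2+(1-\e^2q-\lambda)\,\theta^2\psi^2=\int\big(\e^2|d\theta|_g^2+p\,\theta^2v_\e^{p-1}\big)\psi^2\le C .
\]
Since $\e^2|df|_g^2\ge\frac12|\del f|^2$, this gives
\begin{equation}\label{eq:agmon}
\int(1+|\xi|^2)\big(|\del\psi|^2+\psi^2\big)\le C .
\end{equation}
By \eqref{eq:A0} and \eqref{eq:agmon}, $\la B\psi,\psi\ra\ge\|D\psi\|^2-C$. Using \eqref{eq:Bclose} we find, for small $\tau$,
\begin{equation}\label{eq:Qdot}
\e^{-1}\dot Q_\e(\psi,\psi)=2\la B_\e\psi,\psi\ra+\e\la\dot B_\e\psi,\psi\ra\ge\|D\psi\|^2-C .
\end{equation}

\smallskip
{\bf Step 2: compactness.} Suppose that the lemma fails along a sequence $\tau\to0$. By \eqref{eq:Qdot}, $\|D\psi\|$ is bounded along this sequence. Extended by zero, the functions $\psi$ are then bounded in $H^1(NK)$. By \eqref{eq:agmon} and Rellich's theorem, a subsequence converges in $L^2(NK)$ to some $\psi_*\in H^1(NK)$ with $\|\psi_*\|=1$.

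Testing $(L_0+\e^2B_\e)\psi=\lambda\psi$ with fixed compactly supported functions gives $L_0\psi_*=0$, and hence the same equation on almost every fiber. By Proposition~\ref{prop:w}, $\psi_*=Y_\Psi$ for a non-zero $L^2$ section $\Psi$.

Now let $\Phi$ be any smooth section, and test the equation with $\chi_{R/2}Y_\Phi\in H^1_0(\Omega_R)$. Since $L_0Y_\Phi=0$, we have $\|L_0(\chi_{R/2}Y_\Phi)\|\le Ce^{-R/4}\le C\tau^3$. Hence
\[
\e^2\la B_\e\psi,\chi_{R/2}Y_\Phi\ra=\lambda\la\psi,\chi_{R/2}Y_\Phi\ra-\la\psi,L_0(\chi_{R/2}Y_\Phi)\ra=O(\tau^3).
\]
Divide by $\e^2$ and use \eqref{eq:Bclose} to replace $B_\e$ by $B$. As $B$ is symmetric and $B(\chi_{R/2}Y_\Phi)\to BY_\Phi$ in $L^2$, we obtain in the limit, by Lemma~\ref{lem:jacobi}(ii),
\[
0=\la Y_\Psi,BY_\Phi\ra=c_1(\Psi,\J\Phi).
\]
Every smooth section is of the form $\J\Phi$. So $\Psi=0$, a contradiction.
\end{proof}

\subsubsection{The spectral gap}

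\begin{proposition}\label{prop:gap}
For small $\tau$, the set
\[
\mathcal G_\tau=\big\{\e\in[\tau,2\tau]:\ |\lambda_j(\e)|\ge\tau^{n+3}\hbox{ for all }j\big\}
\]
satisfies $\big|[\tau,2\tau]\setminus\mathcal G_\tau\big|\le C\tau^2$.
\end{proposition}

\begin{proof}
Let $\Lambda_j$ be the Dirichlet eigenvalues of $-\D_\mu$ on the fixed domain $\{|x|<\delta\}$. By Weyl's law, $\Lambda_j\ge j^{2/n}/C$. By \eqref{eq:Q} and the min-max principle, $\lambda_j(\e)\ge\tau^2\Lambda_j-C$. So only indices $j\le C\tau^{-n}$ need to be considered.

For fixed $\tau$, the form $Q_\e$ is smooth in $\e$ as a bounded form on $H^1_0(\Omega_R)$, and it is coercive after adding a multiple of $\|\cdot\|^2$. By min-max, each $\lambda_j$ is Lipschitz on $[\tau,2\tau]$. At a point $\e$ where it is differentiable, we have the usual perturbation formula (cf.\ \cite{Ka})
\begin{equation}\label{eq:HF}
\dot\lambda_j(\e)=\dot Q_\e(\psi,\psi)
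\end{equation}
for some normalized eigenfunction $\psi$ of $\lambda_j(\e)$. To see this, take $\e_i\to\e$ with $\e_i\ne\e$, and normalized eigenfunctions $\psi_i$ of $\lambda_j(\e_i)$. A subsequence converges weakly in $H^1_0$ and strongly in $L^2$ to a normalized eigenfunction $\psi$ of $\lambda_j(\e)$, and
\[
\big(\lambda_j(\e_i)-\lambda_j(\e)\big)\la\psi_i,\psi\ra=(Q_{\e_i}-Q_\e)(\psi_i,\psi).
\]
Dividing by $\e_i-\e$ and passing to the limit gives \eqref{eq:HF}.

By Lemma~\ref{lem:main}, $\dot\lambda_j\ge\tau$ almost everywhere on the set $\{|\lambda_j|<\tau^{n+3}\}$. The truncation of $\lambda_j$ at the levels $\pm\tau^{n+3}$ is Lipschitz, and its derivative vanishes almost everywhere off this set. Integrating that derivative shows that the set has measure at most $2\tau^{n+2}$. Summing over $j\le C\tau^{-n}$ completes the proof.
\end{proof}

\subsubsection{Invertibility on $M$}

For $f\in X$, let $Gf\in H^1(M)$ be the solution of $(-\e^2\D_{\bar g}+V)Gf=f$. It lies in $W^{2,r}_{\rm loc}$ for all $r<\infty$. By \eqref{eq:barrier} and the weak maximum principle, $\|Gf\|_*\le2V_1^{-1}\|f\|_*$.

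\begin{proposition}\label{prop:inverse}
For small $\tau$ and $\e\in\mathcal G_\tau$, the map $\cL_\e:G(X)\to X$ is bijective, and
\begin{equation}\label{eq:inverse}
\|\phi\|_*\le C\tau^{-\nu}\|\cL_\e\phi\|_*\qquad\hbox{for all }\phi\in G(X).
\end{equation}
\end{proposition}

\begin{proof}
We have $\cL_\e G=1-PG$. Since $P$ has compact support, $PG$ is compact on $X$ by the Arzel\`a-Ascoli theorem. By the Fredholm alternative it suffices to prove \eqref{eq:inverse}.

Let $f=\cL_\e\phi$, so that $\phi=G(f+P\phi)$. Since $P\le C\omega$ and $P$ vanishes outside $\Omega_{2R}$,
\begin{equation}\label{eq:outer}
\|\phi\|_*\le C\Big(\|f\|_*+\sup_{\Omega_{2R}}|\phi|\Big)\le C\Big(\|f\|_*+\sup_{\Omega_{R/4}}|\phi|+\tau^{\gamma\ell/4}\|\phi\|_*\Big).
\end{equation}
For $z\in\Omega_R$, the interior estimate on the $\bar g$-ball $\mathsf B$ of radius $\e$ about $z$ reads
\begin{equation}\label{eq:local}
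|\phi(z)|+\e|\nabla\phi(z)|\le C\Big(\e^{-n/2}\|\phi\|_{L^2(\mathsf B)}+\sup_{\mathsf B}|f|\Big).
\end{equation}
On such a ball $|\xi|$ varies by a bounded amount. So \eqref{eq:local} shows that $|\phi|+\e|\nabla\phi|\le C(\|\phi\|_*+\|f\|_*)\,\omega$ on $\Omega_R$.

The derivatives of $\chi_{R/2}$ are supported in $R/2\le|\xi|\le R$, and $\e|\nabla\chi_{R/2}|+\e^2|\D_{\bar g}\chi_{R/2}|\le C$. Therefore
\[
\big|\cL_\e(\chi_{R/2}\phi)\big|\le C\big(\|f\|_*+\tau^{\gamma\ell/2}\|\phi\|_*\big).
\]
Since $\e\in\mathcal G_\tau$, the operator \eqref{eq:LB} with Dirichlet conditions on $\Omega_R$ has an inverse of norm at most $\tau^{-n-3}$ in $L^2$. The same bound holds, up to a constant, for $\cL_\e$ and the volume measure of $M$, because $d\mu=\e^Ndy\,d\xi$ and $h$ is bounded above and below. Applying it to $\chi_{R/2}\phi$ gives
\[
\|\phi\|_{L^2(\Omega_{R/2},\,dvol_{\bar g})}\le C\tau^{-n-3}\big(\|f\|_*+\tau^{\gamma\ell/2}\|\phi\|_*\big).
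\]
If $z\in\Omega_{R/4}$, then $\mathsf B\subset\Omega_{R/2}$. Inserting the last estimate in \eqref{eq:local} and then in \eqref{eq:outer}, we get
\[
\|\phi\|_*\le C\tau^{-\nu}\big(\|f\|_*+\tau^{\gamma\ell/4}\|\phi\|_*\big).
\]
By \eqref{eq:ell}, the last term can be absorbed when $\tau$ is small.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Let $\mathcal G$ be the union of the sets $\mathcal G_\tau$ over $\tau=2^{-i}$, for all sufficiently large integers $i$. Proposition~\ref{prop:gap} gives the stated bound on $|(0,t)\setminus\mathcal G|$.

Fix $\e\in\mathcal G_\tau$. We have $S_\e(W+\phi)=0$ if
\begin{equation}\label{eq:fixed}
\phi=\cL_\e^{-1}\big(\cN(\phi)-S_\e(W)\big),\qquad \cN(\phi)=(W+\phi)_+^p-W^p-pW^{p-1}\phi .
\end{equation}
The function $t\mapsto t_+^{p-1}$ is $\beta$-H\"older on bounded sets, and $\omega\le1$. So on the ball $\{\|\phi\|_*\le\tau^{\ell/8}\}$ of $X$,
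\[
\|\cN(\phi_1)-\cN(\phi_2)\|_*\le C\tau^{\beta\ell/8}\|\phi_1-\phi_2\|_* .
\]
By \eqref{eq:inverse} and \eqref{eq:error}, the right-hand side of the equation in \eqref{eq:fixed} has Lipschitz constant at most $C\tau^{\beta\ell/8-\nu}$ on this ball, and its value at $\phi=0$ has norm at most $C\tau^{\ell/4-\nu}$. Since $\ell/8\ge\beta\ell/8\ge\gamma\ell/4>\nu$, for small $\tau$ it is a contraction of the ball into itself. Let $\phi$ be its fixed point and $u_\e=W+\phi$.

We have $u_\e=G\big((u_\e)_+^p\big)\ge0$, and $u_\e\not\equiv0$ because $W\ge1/C$ on $K$. By the strong maximum principle $u_\e>0$, so $u_\e$ is a smooth solution of \eqref{eq:pe}. The first estimate in \eqref{eq:concl} follows from
\[
u_\e\le C\omega\le Ce^{-\gamma\sqrt s/\e}\le Ce^{-c_0d_K/\e}.
\]

For the second, note that $\phi=O(\e)$, $\Phi_\e=O(\e)$ and $v_\e=w+O(\e^2)$. Hence $u_\e=h\,w(|x|/\e)+O(\e)$ on $\Omega_R$. Near $K$ we have $|x|=\sqrt V\,d_K\,(1+O(d_K))$. Since $w'$ decays exponentially, it follows that $w(|x|/\e)=w(\sqrt V\,d_K/\e)+O(\e)$ on $\Omega_R$. Outside $\Omega_R$ we have $\sqrt V\,d_K/\e\ge R/2$, and both $u_\e$ and $w(\sqrt V\,d_K/\e)$ are $O(\e)$. This proves \eqref{eq:concl}. \qed

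\end{document}
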